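\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Burgers' equation with transport noise]{Burgers' equation with transport noise: a short pathwise proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Or\'an, Bethencourt de Le\'on and Takao that the inviscid Burgers' equation with transport noise has a unique maximal $H^s$-solution. The solution is obtained by moving the graph of the initial datum along an ordinary differential equation in the plane. No regularisation, compactness argument or commutator estimate is needed, and the range $s>2$ improves to $s>3/2$. We also recover their blow-up criterion and their global existence theorem for the viscous equation.
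\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the Cauchy problem for
\begin{equation}\label{eq0}
\dd u+u\,\partial_xu\dd t+\sum_{k=1}^\infty\Q_ku\circ\mathrm dW^k_t=\nu\,\partial_{xx}u\dd t,
\qquad \Q_k=a_k(x)\partial_x+b_k(x),
\end{equation}
on $\T=\R/\mathbb Z$. Here $\nu\ge0$, the $W^k$ are independent Brownian motions, and the integrals are of Stratonovich type. The coefficients are smooth and satisfy
\begin{equation}\label{sum}
\sum_{k=1}^\infty\big(\|a_k\|_{C^m}^2+\|b_k\|_{C^m}^2\big)<\infty\qquad\text{for every }m,
\end{equation}
which is automatic when there are finitely many noise terms.

Alonso-Or\'an, Bethencourt de Le\'on and Takao \cite{ABT} proved that for $s>2$ this problem is locally well-posed in $H^s$ if $\nu=0$, and globally well-posed if $\nu>0$ and $b_k=0$. The obstacle is that both the nonlinearity and the noise lose derivatives. Following Crisan, Flandoli and Holm \cite{CFH}, they truncate the nonlinearity, add hyperviscosity, and pass to the limit by tightness and Skorokhod's representation. Their uniform bounds rest on the Kato--Ponce inequality and on a cancellation in $H^s$ between the It\^o correction and the quadratic variation. Regularisation and cancellation are also the basis of the later abstract theories of Alonso-Or\'an, Rohde and Tang \cite{ART} and of Tang and Wang \cite{TW}; see \cite{AGMT} for a recent account.

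A second line of work removes the noise by a change of variables, an idea due to Doss \cite{Doss} and Sussmann \cite{Sus}. The paper closest to ours is that of Albeverio, Brze\'zniak and Daletskii \cite{ABD}. They transform the Camassa--Holm equation with one noise term of the above form into a random PDE, to which they apply Kato's theory of quasilinear equations. The same change of variables appears in \cite{ABT}, following \cite{BFGM}, but only in the proof of a maximum principle. Stochastic characteristics are classical as well. Kunita \cite[Section 6.1]{Kun} used them to construct local solutions of first order equations in H\"older classes, Holden, Karlsen and Pang \cite{HKP} applied them to the Hunter--Saxton equation, and in \cite{ABT} they serve to study shocks of a solution already known to exist.

Our observation is that these two classical devices together give the whole Sobolev theory of the inviscid equation, with no appeal to an existence theorem for PDEs. Once the noise is removed, the equation reads
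\[
\partial_tv+\alpha(t,y)\,v\,\partial_yv+\beta(t,y)\,v^2=0,
\]
with $\alpha,\beta$ continuous in $t$ and smooth in $y$. The graph of $v$ is therefore carried by a smooth flow in the plane. As in the Lagrangian method of Ebin and Marsden \cite{EM}, no derivative is lost in this description, so no $H^s$ energy estimate is required. The lifespan is the first time at which the moving curve escapes to infinity or acquires a vertical tangent, and the blow-up criterion can be read off from this.

\subsection{Main results}
Solutions are understood in the sense of Definitions \ref{deflocal} and \ref{defmax}.

\begin{theorem}[The inviscid equation]\label{thm1}
Let $\nu=0$, $s>3/2$ and $u_0\in H^s(\T)$. Then \eqref{eq0} has a pathwise unique maximal $H^s$-solution $(\tau,u)$ starting from $u_0$. Almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{bkm}
\int_0^\tau\|\partial_xu_t\|_{L^\infty}\dd t=\infty
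\qquad\text{and}\qquad
\limsup_{t\uparrow\tau}\|u_t\|_{H^s}=\infty .
\end{equation}
\end{theorem}

\begin{theorem}[The viscous equation]\label{thm2}
Let $\nu>0$, $b_k=0$ for all $k$, $s\ge2$ and $u_0\in H^s(\T)$. Then \eqref{eq0} has a pathwise unique maximal $H^s$-solution starting from $u_0$, and it is global.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains Theorems 1.3 and 4.1 of \cite{ABT} and the blow-up criterion of Section 4.2 there. Theorem \ref{thm2} contains Theorem 1.4 of \cite{ABT}. The proofs in \cite{ABT} are written for one noise term. In that case our argument does not even need the theory of stochastic flows (Remark \ref{onenoise}).
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec2} lists the standard facts we use and proves a composition lemma. In Section \ref{sec3} we remove the noise and introduce the characteristics. As a by-product, we show that a single transport noise never prevents shocks. Section \ref{sec4} proves the two theorems, and Section \ref{sec5} discusses the scope of the method.

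\section{Preliminaries and notation}\label{sec2}

We use two textbook properties of the spaces $H^q=H^q(\T)$ with $q>1/2$; see \cite[Chapters 4 and 5]{RS} or \cite[Chapter 13]{Tay}.
\begin{itemize}
\item[(S1)] $H^q\hookrightarrow C(\T)$, $\|fg\|_{H^p}\lesssim\|f\|_{H^q}\|g\|_{H^p}$ for $0\le p\le q$, and $\|f^2\|_{H^q}\lesssim\|f\|_{L^\infty}\|f\|_{H^q}$.
\item[(S2)] If $f\in H^q$ and $O\subset\T\times\R$ is an open set containing the graph of $f$, then $G\mapsto G(\cdot,f(\cdot))$ is a continuous linear map from $C^\infty(O)$ to $H^q$.
\end{itemize}
After a cut-off, (S2) is the fact that smooth functions of $H^q$ functions belong to $H^q$; continuity in $G$ follows from the closed graph theorem.

The next lemma is a one-dimensional form of a known property of Sobolev diffeomorphisms \cite{EM,IKT}. We include its proof.

\begin{lemma}\label{comp}
Let $s>3/2$, $0\le q\le s$, and let $I$ be a compact interval. Suppose that $Y-\id\in C(I;H^s)$ and $Y':=\partial_yY>0$. Then $V\in C(I;H^q)$ if and only if $V\circ Y^{-1}\in C(I;H^q)$, where inverse and composition are taken at fixed time.
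\end{lemma}

\begin{proof}
The maps $Y_t^{-1}$ are diffeomorphisms of $\T$ and depend continuously on $t$ in $C^1$. By a change of variables, the operators $f\mapsto f\circ Y_t^{-1}$ are uniformly bounded on $L^2$ and on $H^1$, hence by interpolation on $H^q$ for $0\le q\le1$. They are strongly continuous in $t$, since this is clear on the dense set of smooth $f$. This proves the direct implication for $q\le1$.

For $1<q\le s$ we pass from $q-1$ to $q$ by means of
\[
(V\circ Y^{-1})'=(V'/Y')\circ Y^{-1}.
\]
Indeed, $1/Y'\in C(I;H^{s-1})$ by (S2) and the continuity of inversion in a Banach algebra, so $V'/Y'\in C(I;H^{q-1})$ by (S1).

Taking $V=Y-\id$ gives $Y^{-1}-\id\in C(I;H^s)$. The converse is then the direct implication with $Y^{-1}$ in place of $Y$.
\end{proof}

The $W^k$ are Brownian motions with respect to a fixed complete, right-continuous filtration $(\F_t)$. Besides It\^o calculus in Hilbert spaces, we need the basic theorem on flows of finite-dimensional SDEs.

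\begin{theorem}[{\cite[Sections 4.6 and 4.7]{Kun}}]\label{flow}
Let $A_k$ be smooth vector fields on $\R^d$ with $\sum_k\|A_k\|^2_{C^m_b}<\infty$ for every $m$. The solution of $\mathrm dZ=\sum_kA_k(Z)\circ\mathrm dW^k$, $Z_0=z$, has an adapted version such that, almost surely, every $Z_t$ is a smooth diffeomorphism of $\R^d$, and $Z$ and all its $z$-derivatives are continuous in $(t,z)$. Its Jacobian matrix solves the linearised equation.
\end{theorem}

For $s\ge2$ the following notions of solution are those of \cite{ABT}.

\begin{definition}[Local solution]\label{deflocal}
A local $H^s$-solution is a pair $(\sigma,u)$, where $\sigma$ is a finite stopping time, $u_{\cdot\wedge\sigma}$ is adapted with continuous paths in $H^s$, and almost surely, for all $t\le\sigma$,
\[
u_t=u_0+\int_0^t\Big(\nu\,\partial_{xx}u_r-u_r\,\partial_xu_r+\frac12\sum_k\Q_k^2u_r\Big)\dd r-\sum_k\int_0^t\Q_ku_r\dd W^k_r .
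\]
\end{definition}

By \eqref{sum}, all terms converge in $H^{s-2}$. It is therefore equivalent to require the identity in the sense of distributions, and for $s\ge2$ it holds in $L^2$.

\begin{definition}[Maximal solution]\label{defmax}
A pair $(\tau,u)$ is a maximal $H^s$-solution if
\begin{itemize}
\item[(i)] $\tau>0$ a.s., and there are stopping times $\tau_n\uparrow\tau$ such that every $(\tau_n,u)$ is a local $H^s$-solution;
\item[(ii)] $\tilde\tau\le\tau$ a.s.\ whenever $(\tilde\tau,\tilde u)$ satisfies (i) and $\tilde u=u$ on $[0,\tau\wedge\tilde\tau)$.
\end{itemize}
It is global if $\tau=\infty$ a.s.
\end{definition}

\subsubsection*{Notation}
A subscript $t$ or $r$ denotes the value at that time, and a prime denotes a spatial derivative. Functions on $\T$ are identified with periodic functions on $\R$, and diffeomorphisms of $\T$ with their lifts. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and ${}^*$ for the corresponding adjoint, so that
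\begin{equation}\label{adj}
-\Q_k^*=a_k\partial_x+(a_k'-b_k).
\end{equation}
An $H^q$-valued map is measurable as soon as its Fourier coefficients are, so adaptedness can always be checked in $L^2$.

\section{Characteristics and shocks}\label{sec3}

\subsection{Removing the noise}
Consider the system
\[
\mathrm d\varphi=\sum_ka_k(\varphi)\circ\mathrm dW^k,\qquad
\mathrm dc=\sum_kb_k(\varphi)\circ\mathrm dW^k,\qquad
\varphi_0(y)=y,\quad c_0(y)=0,
\]
which does not involve $u$, and put $\rho=e^{-c}$. We apply Theorem \ref{flow} in $\R^2$, where the Jacobian determinant of the flow is $\varphi'$. Outside a null set, which we discard, $\varphi'>0$, and $\varphi_t-\id$ and $\rho_t$ are continuous in $t$ with values in $C^\infty(\T)$; periodicity follows from uniqueness for the SDE. Moreover,
\begin{equation}\label{weight}
\mathrm d(\rho\varphi')=\sum_k(a_k'-b_k)(\varphi)\,\rho\varphi'\circ\mathrm dW^k .
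\end{equation}

\begin{remark}\label{onenoise}
For one noise term $\Q=a\partial_x+b$, let $(\chi_r)_{r\in\R}$ be the flow of the ODE $\dot x=a(x)$. Then $\varphi_t=\chi_{W_t}$ and $c_t=\int_0^{W_t}b\circ\chi_r\dd r$. The properties above follow from these formulas, and Theorem \ref{flow} is not needed.
\end{remark}

Define
\[
S_tf=(\rho_tf)\circ\varphi_t^{-1},\qquad\text{so that}\qquad S_t^*\psi=\rho_t\,\varphi_t'\,\psi(\varphi_t).
\]
By Lemma \ref{comp}, $S$ and $S^{-1}$ preserve the class of continuous adapted $H^q$-valued processes, for every $q\ge0$.

\begin{proposition}\label{conj}
Let $\sigma$ be a finite stopping time, let $v,f$ be continuous adapted $L^2$-valued processes on $[0,\sigma]$, and put $u=Sv$. Then $\mathrm dv=f\dd t$ on $[0,\sigma]$ if and only if, on the same interval,
\begin{equation}\label{lin}
\mathrm du=\Big(Sf+\frac12\sum_k\Q_k^2u\Big)\dd t-\sum_k\Q_ku\dd W^k\qquad\text{in }H^{-2}.
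\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in C^\infty(\T)$. At each point $y$, the chain rule, \eqref{weight} and \eqref{adj} give $\mathrm d(S^*\psi)=-\sum_kS^*\Q_k^*\psi\circ\mathrm dW^k$. The same formula for $\Q_k^*\psi$ identifies the It\^o correction, and so
\[
\mathrm d(S^*\psi)=\frac12\sum_kS^*(\Q_k^*)^2\psi\dd t-\sum_kS^*\Q_k^*\psi\dd W^k .
\]
The integrals converge in $H^1$ by \eqref{sum}, so this identity also holds in $H^1$. If $\mathrm dv=f\dd t$, the product rule for $\langle u,\psi\rangle=\langle v,S^*\psi\rangle$ now yields \eqref{lin} tested against $\psi$.

For the converse, replace $b_k$ by $a_k'-b_k$. This leaves $\varphi$ unchanged, and by \eqref{adj} and \eqref{weight} it turns $\Q_k$ into $-\Q_k^*$, $\rho$ into $1/(\rho\varphi')$, and $S$ into $(S^*)^{-1}$. The first part, applied to the constant process $\psi$, shows that $g=(S^*)^{-1}\psi$ satisfies
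\[
\mathrm dg=\frac12\sum_k(\Q_k^*)^2g\dd t+\sum_k\Q_k^*g\dd W^k .
\]
Since $g$ is continuous in every $H^m$, this holds in $H^2$. Assume \eqref{lin} and apply It\^o's product rule to $\langle u,g\rangle$. The coefficient of $\mathrm dW^k$ is $\langle u,\Q_k^*g\rangle-\langle\Q_ku,g\rangle=0$, and the drift is
\[
\langle Sf,g\rangle+\sum_k\Big(\frac12\langle\Q_k^2u,g\rangle+\frac12\langle u,(\Q_k^*)^2g\rangle-\langle\Q_ku,\Q_k^*g\rangle\Big)=\langle f,\psi\rangle .
\]
As $\langle u,g\rangle=\langle v,\psi\rangle$, letting $\psi$ run through the trigonometric basis gives $\mathrm dv=f\dd t$.
\end{proof}

Set
\[
\gamma=1/\varphi',\qquad\alpha=\gamma\rho,\qquad\beta=\gamma\rho'.
\]
These are continuous adapted $C^\infty(\T)$-valued processes. If $u=Sv$, then
\begin{equation}\label{chain}
u\circ\varphi=\rho v,\qquad u'\circ\varphi=\gamma\,(\rho v)'=\alpha v'+\beta v .
\end{equation}
Proposition \ref{conj} with $f=S^{-1}(\nu u''-uu')$ gives the following.

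\begin{corollary}\label{equiv}
In the setting of Theorem \ref{thm1}, $(\sigma,u)$ is a local $H^s$-solution if and only if $v=S^{-1}u$ is a continuous adapted $H^s$-valued process on $[0,\sigma]$ and almost every path solves
\begin{equation}\label{pde1}
\partial_tv+\alpha\,vv'+\beta\,v^2=0,\qquad v_0=u_0 .
\end{equation}
In the setting of Theorem \ref{thm2}, where $\rho=1$, the same holds with \eqref{pde1} replaced by
\begin{equation}\label{pde2}
\partial_tv+\gamma\,vv'=\nu\gamma\,(\gamma v')',\qquad v_0=u_0 .
\end{equation}
\end{corollary}

No stochastic integral appears after this point.

\subsection{Characteristics of the inviscid equation}
Fix a sample point and $u_0\in H^s\subset C^1$, with $s>3/2$. The characteristic system of \eqref{pde1} is
\begin{equation}\label{ode}
\dot Y=\alpha_t(Y)\,V,\qquad\dot V=-\beta_t(Y)\,V^2 .
\end{equation}
Its local flow $\Phi_t(y,z)$ is defined on a relatively open subset of $[0,\infty)\times\R^2$. It is smooth in $(y,z)$, with all these derivatives jointly continuous in $(t,y,z)$, and $\Phi_t(y,z)-(y,0)$ is periodic in $y$. From now on,
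\begin{equation}\label{YV}
(Y_t(y),V_t(y))=\Phi_t(y,u_0(y)).
\end{equation}

Call $T\ge0$ \emph{regular} if \eqref{YV} is defined and $Y_t'(y)>0$ for all $t\in[0,T]$ and all $y$. The time $0$ is regular. Since the graph of $u_0$ is compact in $\T\times\R$ and $Y'$ is continuous, times slightly larger than a regular time are regular. Hence
\begin{equation}\label{tau}
\text{the regular times form an interval }[0,\tau),\qquad0<\tau\le\infty .
\end{equation}
We shall see that this $\tau$ is the lifespan in Theorem \ref{thm1}.

\subsection{A result on shock formation}
It is asked in \cite[Section 5]{ABT} whether characteristics cross almost surely for noise coefficients other than affine ones. For one noise term on $\T$, the answer follows quickly from \eqref{ode}. This subsection is not used later.

\begin{proposition}\label{shock}
Suppose that there is one noise term $\Q=a\partial_x$ and that $u_0$ is not constant. There are $L,p>0$ such that $\mathbb P(\tau>nL)\le(1-p)^n$ for all $n\ge1$. In particular, $\tau<\infty$ a.s.
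\end{proposition}

\begin{proof}
Choose $y_1<y_2<y_1+1$ with $\kappa=u_0(y_1)-u_0(y_2)>0$, and put $L=2/\kappa$. With $\chi$ as in Remark \ref{onenoise}, choose $\eta>0$ such that $\|u_0\|_{L^\infty}\|1/\chi_r'-1\|_{L^\infty}\le\kappa/4$ for $|r|\le\eta$.

Suppose that $|W_t-W_{t_0}|\le\eta$ on $[t_0,t_0+L]$ and that $\tau>t_0+L$. Here $\beta=0$ and $\alpha_t=1/\chi_{W_t}'$, so by the group property $Z_t=\chi_{W_{t_0}}\circ Y_t$ satisfies
\[
\dot Z_t(y)=u_0(y)\big/\chi'_{W_t-W_{t_0}}(Z_t(y)).
\]
On $[t_0,t_0+L]$ the gap $Z_t(y_2)-Z_t(y_1)$ thus has derivative at most $-\kappa/2$, so it drops by at least $1$. But it stays in $(0,1)$, because $Z_t$ is a diffeomorphism of $\T$. This is a contradiction. Taking $t_0=0,L,\dots,(n-1)L$ and using independence of increments gives the claim, with $p=\mathbb P(\sup_{t\le L}|W_t|\le\eta)>0$.
\end{proof}

\section{Well-posedness results}\label{sec4}

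\subsection{Local well-posedness of the inviscid equation}
We prove Theorem \ref{thm1} by showing that the maximal solution is
\begin{equation}\label{formula}
u_t=S_tv_t,\qquad v_t=V_t\circ Y_t^{-1},\qquad0\le t<\tau ,
\end{equation}
with $Y,V,\tau$ given by \eqref{YV} and \eqref{tau}. In the first two steps the sample point is fixed.

\medskip\noindent
\textsl{Step 1: Uniqueness.} Let $\tilde v\in C([0,T];H^s)$ solve \eqref{pde1}. We claim that $T<\tau$ and $\tilde v=v$ on $[0,T]$.

Since $H^s\hookrightarrow C^1$, the equation shows that $\tilde v$ is $C^1$ in $(t,y)$. Let $\tilde Y$ be the flow on $[0,T]$ of the bounded, spatially $C^1$ vector field $\alpha\tilde v$. By the chain rule, $(\tilde Y,\tilde v\circ\tilde Y)$ solves \eqref{ode} with initial value $(y,u_0(y))$. It therefore equals $(Y,V)$, which in particular exists on $[0,T]$. Linearising the equation for $\tilde Y$ gives
\begin{equation}\label{jac}
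Y_t'(y)=\exp\int_0^t(\alpha_r\tilde v_r)'(Y_r(y))\dd r>0 .
\end{equation}
So $T$ is regular and $\tilde v=V\circ Y^{-1}$.

\medskip\noindent
\textsl{Step 2: Existence in $H^s$.} Let $T<\tau$. The flow $\Phi$ exists up to time $T$ on an open neighbourhood $O\subset\T\times\R$ of the graph of $u_0$, and $t\mapsto\Phi_t(y,z)-(y,0)$ is continuous with values in $C^\infty(O)^2$. By (S2), $Y-\id$ and $V$ belong to $C([0,T];H^s)$. By Lemma \ref{comp}, so do $v$ and $u$.

The map $(t,y)\mapsto(t,Y_t(y))$ is a $C^1$ diffeomorphism of $[0,T]\times\R$, so $v$ is $C^1$ in $(t,y)$. Differentiating $v_t(Y_t)=V_t$ in time and using \eqref{ode} gives \eqref{pde1}.

\medskip\noindent
\textsl{Step 3: Adaptedness.} Fix $T\ge0$. Up to time $T$, the construction depends only on the restriction of $(\alpha,\beta)$ to $[0,T]$, which is an $\F_T$-measurable element of $C([0,T];C^2(\T))^2$. Solutions of an ODE and of its linearisation depend continuously on the vector field. Hence the pairs $(\alpha,\beta)$ for which $T$ is regular form an open set, on which $v_T\in C(\T)$ depends continuously on the pair. It follows that $\{\tau>T\}\in\F_T$ and that $u_T\mathbf 1_{\{\tau>T\}}$ is $\F_T$-measurable. Thus $\tau$ is a stopping time, and the right-continuous process $u\mathbf 1_{[0,\tau)}$ is progressively measurable.

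\medskip\noindent
\textsl{Step 4: Maximality.} Proposition \ref{blow} below, which uses only Steps 1 and 2, gives \eqref{bkm}. Consequently the times
\[
\tau_n=n\wedge\inf\{t<\tau:\|u_t\|_{H^s}\ge n\}\qquad(\inf\emptyset=\infty)
\]
satisfy $\tau_n<\tau$, and $\tau_n\uparrow\tau$ by continuity of $u$. They are stopping times, since for $t<n$
\[
\{\tau_n>t\}=\Big\{\tau>t,\ \sup_{r\le t}\|u_r\|_{H^s}<n\Big\}\in\F_t .
\]
By Corollary \ref{equiv}, every $(\tau_n,u)$ is a local solution. By the same corollary and Step 1, every local solution $(\sigma,\tilde u)$ satisfies $\sigma<\tau$ and $\tilde u=u$ on $[0,\sigma]$ almost surely.

Any pair $(\tilde\tau,\tilde u)$ with property (i) of Definition \ref{defmax} therefore has $\tilde\tau\le\tau$ and $\tilde u=u$ on $[0,\tilde\tau)$. So $(\tau,u)$ is maximal. If $(\tilde\tau,\tilde u)$ is also maximal, its property (ii) gives $\tau\le\tilde\tau$, and the two solutions coincide. \qed

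\subsection{Blow-up criterion}

\begin{proposition}\label{blow}
If $\tau<\infty$, the function $u$ in \eqref{formula} satisfies \eqref{bkm}.
\end{proposition}

\begin{proof}
Suppose that $\int_0^\tau\|u_t'\|_{L^\infty}\dd t<\infty$. By \eqref{pde1} and \eqref{chain},
\[
\partial_tv=-(u'\circ\varphi)\,v,\qquad(\alpha v)'=u'\circ\varphi+\gamma'\rho\,v .
\]
The first identity shows that $v$ is bounded on $[0,\tau)\times\T$. Hence $V$ and $\dot Y$ are bounded, and every trajectory \eqref{YV} extends to $[0,\tau]$. The second identity then shows that $\int_0^\tau\|(\alpha_tv_t)'\|_{L^\infty}\dd t<\infty$. By \eqref{jac} with $\tilde v=v$, the function $Y'$ has a positive lower bound on $[0,\tau)\times\T$, and by continuity on $[0,\tau]\times\T$. So $\tau$ is regular, contrary to \eqref{tau}.

This proves the first assertion in \eqref{bkm}. The second follows from $\|u'\|_{L^\infty}\lesssim\|u\|_{H^s}$.
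\end{proof}

The proof of Theorem \ref{thm1} is now complete.

\subsection{Global well-posedness of the viscous equation}
By Corollary \ref{equiv}, we have to solve \eqref{pde2} path by path. A single inequality provides uniqueness, the maximum principle and adaptedness.

\begin{lemma}\label{comparison}
For $i=1,2$, let $v^i\in C([0,T];H^2)$ and $f^i\in C([0,T];L^2)$ satisfy
\[
\partial_tv^i+\gamma\,v^i(v^i)'=\nu\gamma\,(\gamma(v^i)')'+f^i .
\]
Put $h=\max(v^1-v^2,0)$, $m=(v^1+v^2)/2$ and $C=1+\frac1{2\nu}\sup_{[0,T]\times\T}|m+\nu\gamma'|^2$. Then
\[
\|h_t\|_{L^2}^2\le e^{Ct}\Big(\|h_0\|_{L^2}^2+\int_0^t\|f^1_r-f^2_r\|_{L^2}^2\dd r\Big),\qquad t\le T.
\]
\end{lemma}

\begin{proof}
The difference $v^1-v^2$ belongs to $C^1([0,T];L^2)$. Subtract the equations, multiply by $h$ and integrate by parts. Since $(\gamma h)'=0$ a.e.\ on $\{v^1\le v^2\}$, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_{L^2}^2=\int_\T(mh-\nu\gamma h')\,(\gamma h)'\dd y+\langle f^1-f^2,h\rangle .
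\]
With $P=(\gamma h)'$, the integrand is $(m+\nu\gamma')hP-\nu P^2\le(m+\nu\gamma')^2h^2/(4\nu)$. Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textsl{Step 1: Uniqueness and the maximum principle.} By Lemma \ref{comparison}, \eqref{pde2} has at most one solution in $C([0,T];H^2)$. Constants solve the differential equation, so the lemma also gives
\begin{equation}\label{mp}
\|v_t\|_{L^\infty}\le M:=\|u_0\|_{L^\infty}.
\end{equation}

\medskip\noindent
\textsl{Step 2: Reduction to the heat equation.} We freeze coefficients by restarting the flow. Fix a sample point and $T>0$. For $t_0\in[0,T]$, the substitution $w_t=v_t\circ\varphi_{t_0}^{-1}$ preserves the form of \eqref{pde2} and replaces $\gamma_t$ by $\Gamma_t=(\gamma_t/\gamma_{t_0})\circ\varphi_{t_0}^{-1}$. The equation becomes
\begin{equation}\label{heat}
\partial_tw-\nu w''=\mathcal Lw-\tfrac12\Gamma\,(w^2)',\qquad
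\mathcal Lw=\nu(\Gamma-1)(\Gamma w')'+\nu\big((\Gamma-1)w'\big)' .
\end{equation}
The map $(t_0,t)\mapsto\Gamma_t\in H^s$ is continuous and equals $1$ when $t=t_0$. Given $\varepsilon\in(0,1]$, there is thus a $\delta\in(0,1]$, independent of $t_0\in[0,T]$, such that $\|\Gamma_t-1\|_{H^s}\le\varepsilon$ on $I=[t_0,t_0+\delta]$. On $I$, (S1) gives $\|\mathcal Lw\|_{H^{s-1}}\lesssim\varepsilon\|w\|_{H^{s+1}}$.

For $J=[t_1,t_2]\subset I$, let $\|\cdot\|_J$ be the norm of $C(J;H^s)\cap L^2(J;H^{s+1})$. By Fourier series, the solution of $\partial_tz-\nu z''=g$, $z_{t_1}=\zeta$, belongs to this space and obeys
\[
\|z\|_J\lesssim\|\zeta\|_{H^s}+\|g\|_{L^2(J;H^{s-1})}
\]
whenever the right-hand side is finite. The implicit constants depend only on $s$ and $\nu$. Let $\Upsilon w$ be this solution when $g$ is the right-hand side of the equation in \eqref{heat}. Choosing $\varepsilon=\varepsilon(s,\nu)$ small and using (S1), we find $K=K(s,\nu)\ge1$ such that
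\begin{align}
\|\Upsilon w\|_J&\le K\|\zeta\|_{H^s}+\big(\tfrac12+K|J|^{1/2}\|w\|_{L^\infty(J\times\T)}\big)\|w\|_J,\label{tame}\\
\|\Upsilon w-\Upsilon\tilde w\|_J&\le\big(\tfrac12+K|J|^{1/2}(\|w\|_J+\|\tilde w\|_J)\big)\|w-\tilde w\|_J .\label{lip}
\end{align}

\medskip\noindent
\textsl{Step 3: Global existence.} Let $R\ge4K\|\zeta\|_{H^s}$ and $8KR|J|^{1/2}\le1$. Then $\|\Upsilon0\|_J\le R/4$, and by \eqref{lip} the map $\Upsilon$ is $\frac34$-Lipschitz on the ball $\|w\|_J\le R$. So it has a fixed point there. Within $I$, a solution can therefore be continued for a time that depends only on a bound for its $H^s$-norm.

Suppose that $v$ has been constructed on $[0,t_0]$, and continue it in this way. By \eqref{mp} and \eqref{tame},
\[
\|w\|_J\le4K\|w_{t_1}\|_{H^s}
\]
on every interval of existence $J=[t_1,t_2]\subset I$ with $4KM|J|^{1/2}\le1$. A fixed number of intervals of this length covers $I$, so $\|w_t\|_{H^s}$ stays bounded and the solution reaches $t_0+\delta$. Taking $t_0=0,\delta,2\delta,\dots$ gives a solution on $[0,T]$. Since $T$ is arbitrary, Step 1 yields a unique solution $v\in C([0,\infty);H^s)$ of \eqref{pde2}.

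\medskip\noindent
\textsl{Step 4: Adaptedness.} Let $(\gamma,v)$ and $(\tilde\gamma,\tilde v)$ correspond to two sample points, and suppose that $\theta=\|\gamma-\tilde\gamma\|_{C([0,T];C^1)}\le1$. Then $v$ solves the equation with coefficient $\tilde\gamma$ and forcing
\[
f=(\tilde\gamma-\gamma)vv'-\nu\tilde\gamma(\tilde\gamma v')'+\nu\gamma(\gamma v')',\qquad\sup_{t\le T}\|f_t\|_{L^2}\lesssim\theta .
\]
Lemma \ref{comparison}, applied in both orders, and \eqref{mp} give $\|v_T-\tilde v_T\|_{L^2}\lesssim\theta$. The constants do not depend on the second sample point. Thus $v_T$ is a continuous function of $\gamma|_{[0,T]}$, and so it is $\F_T$-measurable.

By Corollary \ref{equiv}, $u=Sv$ is a global solution, with $\tau_n=n$. By Step 1 every local solution is a restriction of it, so it is the unique maximal solution.
\end{proof}

\section{Conclusion and outlook}\label{sec5}

The two well-posedness theorems and the blow-up criterion of \cite{ABT} follow from one change of variables, combined with a planar ODE when $\nu=0$ and with the heat equation when $\nu>0$. In the inviscid case the proof also provides the formula \eqref{formula} for the solution and the description \eqref{tau} of its lifespan. We have not revisited the results of \cite{ABT} on the expected slope or on the Rankine--Hugoniot condition. Three points deserve further attention.
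\begin{itemize}
\item The argument is pathwise, so it does not by itself give the moment bounds that \cite{ABT} obtains along the way. These would require quantitative control of the flow $\varphi$.
\item It matters that each $\Q_k$ is a first order differential operator. The pseudo-differential noise of \cite{TW,AGMT} is in general not generated by a flow of points.
\item Proposition \ref{shock} uses only that, with positive probability, the flow stays close to the identity for a given time. We expect a support theorem to extend it to several noise terms.
\end{itemize}

\end{document}
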